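\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\Ru{\mathcal{R}}
\def\1{\mathbf{1}}
\def\Ctem{\mathcal C^{\mathrm{tem}}_\R}
\def\dd{\,\mathrm d}

\title[From Cannings--Gillespie models to reaction--diffusion equations]
{From Cannings--Gillespie Models to Stochastic Reaction--Diffusion Equations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of the theorem of Gonz\'alez Casanova and Yang that rescaled Cannings--Gillespie stepping stone models converge to a stochastic reaction--diffusion equation, and of their general convergence criterion.

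The idea is to set aside the reproduction events of the last few generations. Their effect is negligible by the triangle inequality, while all older events have been averaged by migration and satisfy an exponential moment bound. The argument also lowers the exponent in the moment hypothesis from $4+\varepsilon$ to $3+\varepsilon$, and the general criterion is false for the exponent $3$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In a stepping stone model~\cite{KW}, colonies on a lattice reproduce independently and exchange migrants with their neighbors. Gonz\'alez Casanova and Yang~\cite{GY} let each colony follow a Cannings model~\cite{Can} whose offspring variance, in the spirit of Gillespie~\cite{Gil}, varies with the type frequency. They proved that these Cannings--Gillespie (CG) models converge under diffusive scaling to a stochastic reaction--diffusion equation, whenever that equation is unique in law. They deduced this from a criterion for general $[0,1]$-valued update rules. We give a simpler proof of both results, under a weaker moment hypothesis.

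The difficulty is tightness in a locally uniform topology. Let $1/L$ be the lattice spacing and $1/L^2$ the length of a generation. Only one high moment of the update is controlled, so the proof in~\cite{GY} needs heat kernel estimates precise enough to reach Kolmogorov's criterion with that one moment.

We avoid this constraint. Write $Y_g$ for the frequency profile in generation $g$, $Q$ for the migration operator and $\zeta_g$ for the change caused by reproduction. We cut Duhamel's formula at a lag $m\approx L^\gamma$, with $\gamma>0$ small:
\begin{equation}\label{eq:idea}
Y_g=Q^gY_0+\sum_{j<m}Q^j\zeta_{g-j}+\sum_{j\ge m}Q^j\zeta_{g-j}.
\end{equation}
The first sum has so few terms that the triangle inequality and a union bound dispose of it. This is the only use of the moment hypothesis. In the second sum, each variable $\zeta_g(i)\in[-1,1]$ carries a weight $O(m^{-1/2})$, and this yields bounds on \emph{all} moments. Any positive H\"older exponent is then enough for Kolmogorov's criterion. One follows from the Lipschitz bound for $Q^k$, in a single estimate that covers space and time, drift and noise.

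As a result, we do not need Rosenthal's inequality, the local central limit theorem, $\ell^2$ bounds on differences of heat kernels, weighted semigroup estimates, or Sobolev and interpolation inequalities, all of which enter~\cite{GY}. No result of~\cite{GY} is used.

\medskip
\paragraph{Related work.}
The models and the two convergence statements are those of~\cite{GY}, which contains the only earlier proof known to us. We keep the general plan of Mueller and Tribe~\cite{MT}, also followed in~\cite{DF,GY}: tightness from a discrete mild formulation, then a martingale problem. Joseph~\cite{Jos} treats lattice equations with Lipschitz coefficients and i.i.d.\ noise by coupling. Li, Xiong and Yang~\cite{LXY} obtain limits of density-dependent branching systems, in measure-valued and $L^2$ topologies.

Several of our tools are borrowed. Mytnik and Perkins~\cite{MP}, in their work on pathwise uniqueness, split a field into the heat flow of its value at a slightly earlier time and a remainder. Choosing the delay as a function of the increment to be estimated is a device of Fournier and Printems~\cite{FP}. Our heat kernel bound is proved by the semigroup argument for reverse Poincar\'e inequalities~\cite{BGL}, and our exponential bound by the usual Bernstein--Freedman computation~\cite{Fre}. The white noise is recovered as in Konno and Shiga~\cite{KS}. Section~\ref{sec:cg} is a shortened form of the one-colony calculation in~\cite{GY}. What we add is the cut~\eqref{eq:idea} at a mesoscopic lag, which separates the moment hypothesis from the regularity estimate.

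The article is arranged as follows. Section~\ref{sec:setup} defines the models and states Theorems~\ref{thm:cg} and~\ref{thm:main}, and Section~\ref{sec:cg} reduces the first to the second. Section~\ref{sec:prelim} records two standard lemmas, whose proofs are in Appendix~\ref{app}. The core of the argument is Section~\ref{sec:moments}. Section~\ref{sec:tight} deduces tightness, and Section~\ref{sec:limit} identifies the limit.

\medskip
\paragraph{Motivational example:}
The following model shows what the weaker hypothesis allows.

\begin{example}[Rare sweepstakes]
Take neutral Wright--Fisher colonies of size $N$, with $L=N$. With probability $N^{-\beta}$, independently for each colony and generation, let one uniformly chosen individual be the parent of all the offspring. The candidate limit is $\partial_tu=\frac\alpha2\Delta u+\sqrt{u(1-u)}\,\dot W$, which is unique in law~\cite{Shi}. For every $p$, the supremum in~\eqref{eq:Wmoment} below is of order $N^{-\beta}$. Hence~\cite{GY} gives convergence for $\beta>4$, and Theorem~\ref{thm:cg} gives it for $\beta>3$. The latter is exactly the range in which a macroscopic space--time box is unlikely to contain a sweepstakes event.
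\end{example}

\section{Setup and main result}\label{sec:setup}

We recall the models of~\cite{GY}. Fix $\alpha\in(0,1)$, and for $f:\Z\to\R$ set
\[
Qf(i):=(1-\alpha)f(i)+\frac\alpha2\bigl(f(i+1)+f(i-1)\bigr).
\]
The space $\Ctem$ consists of the continuous $f:\R\to\R$ for which $\sup_xe^{-\lambda|x|}|f(x)|$ is finite for all $\lambda>0$, and it is topologized by these norms. For $[0,1]$-valued functions, this is the topology of locally uniform convergence. We write $\|\cdot\|_r$ for the $L^r(\P)$ norm. The constants implicit in $\lesssim$ and $O(\cdot)$ do not depend on the scaling parameter, which is always taken large, or on frequencies, sites, generations and lags.

\subsection{Paintbox Cannings--Gillespie model}
A colony has $N$ individuals, of types $A$ and $a$. For each $x\in[0,1]$ we are given an exchangeable vector $(w_1(x),\dots,w_N(x))$ of nonnegative random weights with sum one, and a selection coefficient $s_N(x)\in(-1,1)$. The mutation probabilities $\theta_N^\pm\ge0$ satisfy $\theta_N^++\theta_N^-\le1$. For a type-$A$ frequency $z\in[N^{-1}]:=\{0,1/N,\dots,1\}$, put
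\[
W_A^N(z):=\sum_{i\le Nz}w_i(z),\qquad
\widehat P_N(z):=\theta_N^++(1-\theta_N^+-\theta_N^-)\frac{(1+s_N(z))W_A^N(z)}{1+s_N(z)W_A^N(z)}.
\]
Given the weights, the next frequency $\widetilde\Ru^N(z)$ has law $N^{-1}\mathrm{Binomial}(N,\widehat P_N(z))$.

Let $c_N(x):=\E\sum_iw_i(x)^2$. The scaling assumption is that, for some positive $h_N\to0$, continuous $b:[0,1]\to\R$ and $\sigma:[0,1]\to[0,\infty)$, and $\theta^\pm\ge0$,
\begin{equation}\label{eq:scaling}
h_N^{-2}s_N\to b\quad\text{and}\quad h_N^{-1}c_N\to\sigma\quad\text{uniformly on }[0,1],\qquad h_N^{-2}\theta_N^\pm\to\theta^\pm.
\end{equation}
Set $B(x):=b(x)x(1-x)+\theta^+(1-x)-\theta^-x$.

\subsection{Spatial CG models}
For $x\in[0,1]$, let $U_N(x)\in[N^{-1}]$ be the random rounding of $x$ to an adjacent grid point with $\E U_N(x)=x$, taken independently of $\widetilde\Ru^N$. Put $\overline\Ru^N(x):=\widetilde\Ru^N(U_N(x))$. With i.i.d.\ copies $\overline\Ru^N_{i,g}$ and a deterministic $X_0^N:\Z\to[0,1]$, the spatial model is
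\[
X_{g+1}^N(i):=\overline\Ru_{i,g}^N\bigl(QX_g^N(i)\bigr),\qquad i\in\Z,\ g\in\Z_+.
\]
Let $\widetilde\xi^N_t$ be the piecewise linear function on $\R$ with value $X^N_{\lfloor t/h_N^2\rfloor}(i)$ at $ih_N$.

\subsection{Main result}
Weak solutions are defined in Section~\ref{sec:spde}. As in~\cite{GY}, they take values in $[0,1]$.

\begin{thm}\label{thm:cg}
Assume~\eqref{eq:scaling}, and that for some $p\ge1$ and $\varepsilon>0$,
\begin{equation}\label{eq:Wmoment}
\sup_{z\in[N^{-1}]}\E|W_A^N(z)-z|^p\lesssim h_N^{3+\varepsilon}.
\end{equation}
Suppose that $\widetilde\xi_0^N\to u_0$ in $\Ctem$ and that uniqueness in law holds for
\[
\partial_tu=\frac\alpha2\Delta u+B(u)+\sqrt{\sigma(u)u(1-u)}\,\dot W,\qquad u(0,\cdot)=u_0.
\]
Then this equation has a weak solution $u$, and $\widetilde\xi^N\Rightarrow u$ in $\mathcal D(\R_+;\Ctem)$.
\end{thm}

\subsection{A general convergence result}
Let $L\to\infty$ along a sequence of real numbers, and let $\Ru^L:[0,1]\to[0,1]$ be jointly measurable random maps. Define
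\[
b_L(x):=L^2\,\E\bigl[\Ru^L(x)-x\bigr],\qquad\sigma_L(x):=L\,\E\bigl[(\Ru^L(x)-x)^2\bigr].
\]
We make two assumptions.
\begin{itemize}
\item There are continuous $b:[0,1]\to\R$ and $\sigma:[0,1]\to[0,\infty)$ with
\begin{equation}\label{eq:A1}
b_L\to b\quad\text{and}\quad\sigma_L\to\sigma\quad\text{uniformly on }[0,1].
\end{equation}
\item There are $p\ge1$ and $\varepsilon>0$ with
\begin{equation}\label{eq:A2}
\sup_{x\in[0,1]}\E|\Ru^L(x)-x|^p\lesssim L^{-3-\varepsilon}.
\end{equation}
\end{itemize}
With i.i.d.\ copies $\Ru^L_{i,g}$ and a deterministic $Y_0^L:\Z\to[0,1]$, let
\[
Y_{g+1}^L(i):=\Ru^L_{i,g}\bigl(QY_g^L(i)\bigr),\qquad i\in\Z,\ g\in\Z_+,
\]
and let $\widetilde\xi^L_t$ be the piecewise linear function with value $Y^L_{\lfloor tL^2\rfloor}(i)$ at $i/L$.

\begin{thm}\label{thm:main}
Assume~\eqref{eq:A1} and~\eqref{eq:A2}. Suppose that $\widetilde\xi_0^L\to u_0$ in $\Ctem$ and that uniqueness in law holds for
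\begin{equation}\label{eq:spde}
\partial_tu=\frac\alpha2\Delta u+b(u)+\sqrt{\sigma(u)}\,\dot W,\qquad u(0,\cdot)=u_0.
\end{equation}
Then~\eqref{eq:spde} has a weak solution $u$, and $\widetilde\xi^L\Rightarrow u$ in $\mathcal D(\R_+;\Ctem)$.
\end{thm}

\begin{remark}
The two theorems of~\cite[Section~2]{GY} are special cases. They require $p>8$ and the exponent $4+\varepsilon$ in~\eqref{eq:Wmoment} and~\eqref{eq:A2}. The boundary conditions on $b$ and $\sigma$ listed there play no role below.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} fails for $\varepsilon=0$. Start from maps satisfying its hypotheses, and with probability $L^{-3}$ replace $\Ru^L$ by $x\mapsto\1_{\{x\le1/2\}}$. This preserves~\eqref{eq:A1}, and~\eqref{eq:A2} holds with $\varepsilon=0$. With probability tending to $1-e^{-1}$, some update with $1\le g\le L^2$ and $0\le i\le L$ is replaced, and then $|Y^L_g(i)-QY^L_{g-1}(i)|\ge1/2$. This rules out a continuous limit.
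\end{remark}

\section{Proof of Theorem~\ref{thm:cg}}\label{sec:cg}

Write $h=h_N$. By~\eqref{eq:scaling}, $s_N$ and $\theta_N^\pm$ are $O(h^2)$, and by Cauchy--Schwarz $1/N\le c_N=O(h)$. Since $|W_A^N(z)-z|\le1$, we may assume that $p\ge8$ and $\varepsilon\le1$ in~\eqref{eq:Wmoment}.

\begin{lemma}\label{lem:cg}
Uniformly in $z\in[N^{-1}]$, the update $X:=\widetilde\Ru^N(z)$ satisfies
\begin{gather*}
\E[X-z]=h^2B(z)+o(h^2),\qquad \E(X-z)^2=h\sigma(z)z(1-z)+o(h),\\
\E|X-z|^p=O(h^{3+\varepsilon}).
\end{gather*}
\end{lemma}

\begin{proof}
Abbreviate $W=W_A^N(z)$, $\widehat P=\widehat P_N(z)$ and $c=c_N(z)$. Exchangeability and $\sum_iw_i=1$ give $\E W=z$ and $\E[w_iw_j]=(1-c)/(N(N-1))$ for $i\ne j$. Summing over $i\le Nz<j$,
\begin{equation}\label{eq:het}
\E[W(1-W)]=\frac N{N-1}(1-c)z(1-z)=z(1-z)+O(h).
\end{equation}
The first claim follows from $\E X=\E\widehat P$ and the expansion
\[
\widehat P=W+s_N(z)W(1-W)+\theta_N^+(1-W)-\theta_N^-W+O(h^4).
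\]
In particular $\widehat P=W+O(h^2)$. As $\E(W-z)^2=z(1-z)-\E[W(1-W)]$, we get
\begin{align*}
\E(X-z)^2&=\E\Bigl[(\widehat P-z)^2+\tfrac1N\widehat P(1-\widehat P)\Bigr]\\
&=z(1-z)-\bigl(1-\tfrac1N\bigr)\E[W(1-W)]+O(h^2)
\overset{\eqref{eq:het}}{=}cz(1-z)+O(h^2),
\end{align*}
which gives the second claim. Finally, Hoeffding's inequality $\P(|X-\widehat P|>t)\le2e^{-2Nt^2}$~\cite{Hoe} yields $\E|X-\widehat P|^p\lesssim N^{-p/2}\lesssim h^4$. The third claim follows from this, $\widehat P=W+O(h^2)$ and~\eqref{eq:Wmoment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cg}]
Let $U=U_N(x)$ and write $\overline\Ru^N(x)-x=(\widetilde\Ru^N(U)-U)+(U-x)$. The last term is centered and $O(h)$. So it contributes nothing to the mean, $O(h^p)$ to the $p$th moment, and $O(h^2)$ to the second moment; for the cross term, use $\E[\widetilde\Ru^N(U)-U\mid U]=O(h^2)$. Now apply Lemma~\ref{lem:cg} conditionally on $U$. By uniform continuity of $B$ and $\sigma$, the maps $\overline\Ru^N$ satisfy~\eqref{eq:A1} and~\eqref{eq:A2} with $L=1/h_N$ and limits $B(x)$ and $\sigma(x)x(1-x)$. Theorem~\ref{thm:main} applies.
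\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Stochastic partial differential equations}\label{sec:spde}
Let $u$ be a continuous, adapted, $[0,1]$-valued random field on $\R_+\times\R$ with $u(0,\cdot)=u_0$. Its paths then lie in $\mathcal C(\R_+;\Ctem)$. For $\varphi\in\mathcal C_c^\infty(\R)$, put
\begin{align*}
M_t(\varphi)&:=\langle u_t-u_0,\varphi\rangle-\int_0^t\Bigl(\frac\alpha2\langle u_s,\varphi''\rangle+\langle b(u_s),\varphi\rangle\Bigr)\dd s,\\
A_t(\varphi)&:=\int_0^t\langle\sigma(u_s),\varphi^2\rangle\dd s.
\end{align*}
We call $u$ a \emph{weak solution} of~\eqref{eq:spde} if there is a space--time white noise $W$ for its filtration such that $M_t(\varphi)=\int_0^t\int_\R\varphi\sqrt{\sigma(u)}\dd W$ for all $\varphi$ and $t$, in the sense of Walsh~\cite{Wal}. \emph{Uniqueness in law} means that any two weak solutions have the same law.

\begin{lemma}\label{lem:mp}
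If $M(\varphi)$ and $M(\varphi)^2-A(\varphi)$ are martingales for every $\varphi\in\mathcal C_c^\infty(\R)$, then $u$ is a weak solution of~\eqref{eq:spde} on an extension of the probability space.
\end{lemma}
\begin{proof}See Appendix~\ref{app}.\end{proof}

\subsection{Discrete heat kernel}
Let $(S_k)$ be the random walk from $0$ with transition operator $Q$, and let $q_k(i):=\P(S_k=i)$. Set $C_0:=\sqrt{2/(\alpha(1-\alpha))}$.

\begin{lemma}\label{lem:heat}
For all $f:\Z\to[-1,1]$, $k,n\in\Z_+$ and $i,i'\in\Z$,
\[
|Q^{k+n}f(i')-Q^kf(i)|\le C_0\frac{|i'-i|+\sqrt n}{\sqrt{k+1}},\qquad q_k(i)\le\frac{C_0}{\sqrt{k+1}}.
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app}.\end{proof}

\section{Discrete evolution equations and moment bounds}\label{sec:moments}

From now on we work in the setting of Theorem~\ref{thm:main}. We write $Y=Y^L$ and $\F_g=\sigma(Y_0,\dots,Y_g)$.

\subsection{Discrete mild formulation}
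Set $\zeta_g:=Y_g-QY_{g-1}$ for $g\ge1$, and $\zeta_g:=0$ for $g\le0$. For $g\ge1$, the variables $\zeta_g(i)\in[-1,1]$, $i\in\Z$, are independent given $\F_{g-1}$, and
\begin{equation}\label{eq:cond}
\E[\zeta_g(i)\mid\F_{g-1}]=\frac{b_L(QY_{g-1}(i))}{L^2},\qquad
\E[\zeta_g(i)^2\mid\F_{g-1}]=\frac{\sigma_L(QY_{g-1}(i))}{L}.
\end{equation}
For $g\in\Z$ and $0\le k\le l\le\infty$, the contribution of the lags between $k$ and $l$ is
\[
Z_g^{k,l}:=\sum_{k\le j<l}Q^j\zeta_{g-j}.
\]
The full sum $V_g:=Z_g^{0,\infty}$ telescopes to $Y_g-Q^gY_0$ for $g\ge0$, and vanishes for $g<0$. Hence
\begin{equation}\label{eq:old}
Z_g^{k,\infty}=Q^kV_{g-k},\qquad|V_{g-k}|\le1.
\end{equation}
With $p$ and $\varepsilon$ from~\eqref{eq:A2}, let $\gamma:=\min\{\frac12,\frac{\varepsilon}{2p}\}$ and $m:=\lceil L^\gamma\rceil$. Then~\eqref{eq:idea} reads
\begin{equation}\label{eq:split}
Y_g=Q^gY_0+Z_g^{0,m}+Z_g^{m,\infty},\qquad g\ge0.
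\end{equation}

\subsection{Spatial-temporal moment bounds}
We first show that the recent generations are negligible.

\begin{lemma}\label{lem:recent}
For every $K\ge1$, the maximum of $|Z_g^{0,m}(i)|$ over $0\le g\le KL^2$ and $|i|\le KL$ tends to zero in $L^p(\P)$.
\end{lemma}

\begin{proof}
Each $Q^j$ is an average, so Minkowski's inequality and~\eqref{eq:A2} give $\E|Z_g^{0,m}(i)|^p\lesssim m^pL^{-3-\varepsilon}\lesssim L^{-3-\varepsilon/2}$. Sum over the $O(L^3)$ pairs $(g,i)$.
\end{proof}

The next two estimates use only that $b_L$ and $\sigma_L$ are uniformly bounded.

\begin{lemma}\label{lem:block}
Fix $r\ge1$. Uniformly in $g,i\in\Z$ and $0\le k\le l\le3L^2$,
\[
\|Z_g^{k,l}(i)\|_r\lesssim\rho:=(l/L^2)^{1/4}+(k+1)^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $|v|\le C_0$ we have $e^v\le1+v+O(v^2)$. So by~\eqref{eq:cond}, there is a constant $C$ such that, for $n\ge1$, $y\in\Z$ and $|a|\le C_0$,
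\begin{equation}\label{eq:exp}
\E\bigl[e^{a\zeta_n(y)}\mid\F_{n-1}\bigr]\le\exp\bigl\{C(|a|L^{-2}+a^2L^{-1})\bigr\}.
\end{equation}
Write $\pm Z_g^{k,l}(i)/\rho$ as the finite sum $\sum_{k\le j<l}\sum_ya_{j,y}\zeta_{g-j}(y)$, where $a_{j,y}:=\pm q_j(y-i)/\rho$. By Lemma~\ref{lem:heat} and the choice of $\rho$,
\[
|a_{j,y}|\le C_0,\qquad
\sum_{j,y}|a_{j,y}|\le\frac l\rho\le3L^2,\qquad
\sum_{j,y}a_{j,y}^2\le\frac1{\rho^2}\sum_{j<l}\frac{C_0}{\sqrt{j+1}}\le2C_0L.
\]
Apply~\eqref{eq:exp} one generation at a time, starting from the latest and using conditional independence across sites. This gives $\E\exp\{\pm Z_g^{k,l}(i)/\rho\}\le e^{C(3+2C_0)}$, which bounds every moment of $Z_g^{k,l}(i)/\rho$.
\end{proof}

\begin{prop}\label{prop:incr}
Fix $r\ge1$. Uniformly in $g,n\in\Z_+$ and $i,i'\in\Z$,
\[
\bigl\|Z_{g+n}^{m,\infty}(i')-Z_g^{m,\infty}(i)\bigr\|_r\lesssim d^{\gamma/2},\qquad\text{where }d:=\frac{|i'-i|+\sqrt n}L.
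\]
\end{prop}

\begin{proof}
Since $|Z^{m,\infty}|\le1$, we may assume $0<d\le1$, and then $d\ge1/L$. Let $k:=\lceil dL^2\rceil$, so that $m\le k$ and $k+n\le3dL^2$. We cut both sums at generation $g-k$. By~\eqref{eq:old}, the increment equals
\[
Z_{g+n}^{m,k+n}(i')-Z_g^{m,k}(i)+\bigl[Q^{k+n}V_{g-k}(i')-Q^kV_{g-k}(i)\bigr].
\]
By Lemma~\ref{lem:block}, the first two terms have $L^r(\P)$ norms $\lesssim d^{1/4}+L^{-\gamma/2}\le2d^{\gamma/2}$. By Lemma~\ref{lem:heat}, the bracket has absolute value at most $C_0dL/\sqrt k\le C_0\sqrt d$.
\end{proof}

\section{\texorpdfstring{Tightness in $\mathcal C(\R_+\times\R)$}{Tightness in C(R+ x R)}}\label{sec:tight}

Give $\mathcal C(\R_+\times\R)$ the topology of locally uniform convergence. For a lattice field $F$, let $\widehat F$ be the function with $\widehat F(g/L^2,i/L)=F_g(i)$ that is bilinear on each cell. We use the Kolmogorov--Chentsov criterion~\cite[Corollary~16.9]{Kal} in this form: a uniformly bounded sequence of continuous random fields $G$ on $\R_+\times\R$ is tight if $\E|G(z)-G(z')|^r\le C|z-z'|^{2+\delta}$ for all $z,z'$, with common constants $r,\delta,C>0$.

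\begin{prop}\label{prop:tight}
The laws of $\widehat Y^L$ are relatively compact on $\mathcal C(\R_+\times\R)$.
\end{prop}

\begin{proof}
We interpolate each of the three terms in~\eqref{eq:split}.

The first is $H_g(i):=Q^gY_0(i)=\E\,\widetilde\xi_0^L((i+S_g)/L)$. The functions $\widetilde\xi_0^L$ are bounded by one and converge locally uniformly. So whenever $(g/L^2,i/L)\to(t,x)$, the central limit theorem gives $H_g(i)\to\E\,u_0(x+\sqrt{\alpha t}\,\mathcal N)$, where $\mathcal N$ is standard normal. This limit is continuous in $(t,x)$, so $\widehat H$ converges to it locally uniformly.

The second term tends to zero locally uniformly in probability, by Lemma~\ref{lem:recent}.

For the third term $\widehat Z:=\widehat Z^{m,\infty}$, Proposition~\ref{prop:incr} gives, at grid points and for every $r\ge1$,
\begin{equation}\label{eq:holder}
\|\widehat Z(t,x)-\widehat Z(t',x')\|_r\lesssim|t-t'|^{\gamma/4}+|x-x'|^{\gamma/2}.
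\end{equation}
This extends to all points, one variable at a time. Indeed, an increment over a fraction $\tau$ of a mesh interval is $\tau$ times the increment over that interval, and $\tau\le\tau^\beta$ for $\beta\le1$. A general increment is the sum of at most two such pieces and one grid increment, and interpolation in the other variable only takes convex combinations. Since $|\widehat Z|\le1$, the bound~\eqref{eq:holder} with $r>8/\gamma$ verifies the Kolmogorov--Chentsov criterion.

The claim follows from the theorems of Prokhorov and Slutsky.
\end{proof}

\section{Characterizing limiting points}\label{sec:limit}

\begin{prop}\label{prop:limit}
Every subsequential limit in law of $\widehat Y^L$ is a weak solution of~\eqref{eq:spde}.
\end{prop}

\begin{proof}
By Skorokhod's representation theorem, we may assume that $\widehat Y^L\to u$ locally uniformly, almost surely, along the subsequence. The law of $Y^L$ is unchanged, as $Y^L$ is the restriction of $\widehat Y^L$ to the grid. The limit $u$ is continuous and $[0,1]$-valued, with $u(0,\cdot)=u_0$.

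Fix $\varphi\in\mathcal C_c^\infty(\R)$. Write $\langle f,\varphi\rangle_L:=L^{-1}\sum_if(i)\varphi(i/L)$ and $\varphi''_L(x):=L^2(\varphi(x+\frac1L)-2\varphi(x)+\varphi(x-\frac1L))$, and define
\begin{align*}
M_g^L&:=\langle Y_g-Y_0,\varphi\rangle_L-\frac1{L^2}\sum_{j=0}^{g-1}\Bigl(\frac\alpha2\langle Y_j,\varphi''_L\rangle_L+\langle b_L(QY_j),\varphi\rangle_L\Bigr),\\
A_g^L&:=\frac1{L^2}\sum_{j=0}^{g-1}\bigl\langle(\sigma_L-L^{-3}b_L^2)(QY_j),\varphi^2\bigr\rangle_L.
\end{align*}
Summation by parts gives $M^L_g-M^L_{g-1}=\langle\zeta_g-L^{-2}b_L(QY_{g-1}),\varphi\rangle_L$. By~\eqref{eq:cond} and conditional independence, $M^L$ and $(M^L)^2-A^L$ are therefore $(\F_g)$-martingales.

Almost surely, $Y_j(i)$ and $QY_j(i)$ are both $u(j/L^2,i/L)+o(1)$, uniformly for $(j/L^2,i/L)$ in compact sets. By~\eqref{eq:A1} and convergence of Riemann sums, $M^L_{\lfloor tL^2\rfloor}\to M_t(\varphi)$ and $A^L_{\lfloor tL^2\rfloor}\to A_t(\varphi)$ for each $t$. Both sequences are bounded by deterministic constants, because $0\le Y\le1$.

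Let $J^L$ be either of the two martingales and $J$ its limit. Take $s<t$, finitely many points $(s_a,x_a)\in[0,s]\times\R$, and a bounded continuous function $\Phi$. Then
\[
\E\Bigl[\bigl(J^L_{\lfloor tL^2\rfloor}-J^L_{\lfloor sL^2\rfloor}\bigr)\,\Phi\bigl((Y_{\lfloor s_aL^2\rfloor}(\lfloor x_aL\rfloor))_a\bigr)\Bigr]=0,
\]
and bounded convergence gives $\E[(J_t-J_s)\Phi((u(s_a,x_a))_a)]=0$. Thus $M(\varphi)$ and $M(\varphi)^2-A(\varphi)$ are martingales for the filtration of $u$, and Lemma~\ref{lem:mp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:tight} and~\ref{prop:limit} and uniqueness in law, the whole sequence $\widehat Y^L$ converges in law to a weak solution $u$. Realize this convergence almost surely. Since
\[
\widetilde\xi_t^L(x)=\widehat Y^L\bigl(\lfloor tL^2\rfloor/L^2,x\bigr)
\]
and $u$ is continuous, $\widetilde\xi^L\to u$ locally uniformly in $(t,x)$. All these functions take values in $[0,1]$, so
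\[
\sup_{t\le T}\,\sup_{x\in\R}e^{-\lambda|x|}\,|\widetilde\xi^L_t(x)-u(t,x)|\longrightarrow0\qquad\text{for all }T,\lambda>0.
\]
This implies convergence in $\mathcal D(\R_+;\Ctem)$.
\end{proof}

\appendix
\section{Proofs of the preliminary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mp}]
The linear map $\varphi\mapsto M(\varphi)$ satisfies $\E M_t(\varphi)^2\le t\|\sigma\|_\infty\int\varphi^2$, so by Doob's inequality it extends to $L^2(\R)$. By polarization, $M(\varphi)$ and $M(\psi)$ have covariation $\int_0^t\langle\sigma(u_s),\varphi\psi\rangle\dd s$. Hence $M$ is a continuous orthogonal martingale measure with intensity $\sigma(u(s,x))\dd s\dd x$, and Walsh integrals against it are defined~\cite[Chapter~2]{Wal}. Adjoin an independent white noise $W'$ and set
\[
W_t(\varphi):=\int_0^t\!\!\int_\R\varphi\,\frac{\1_{\{\sigma(u)>0\}}}{\sqrt{\sigma(u)}}\dd M+\int_0^t\!\!\int_\R\varphi\,\1_{\{\sigma(u)=0\}}\dd W'.
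\]
This is a continuous martingale, linear in $\varphi$, with quadratic variation $t\int\varphi^2$. By L\'evy's characterization, $W$ is a white noise. Finally,
\[
\int_0^t\!\!\int_\R\varphi\sqrt{\sigma(u)}\dd W=\int_0^t\!\!\int_\R\varphi\,\1_{\{\sigma(u)>0\}}\dd M=M_t(\varphi),
\]
because the integral of $\varphi\,\1_{\{\sigma(u)=0\}}$ against $M$ has zero quadratic variation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
Let $\nabla F(i):=F(i+1)-F(i)$, and note that $\nabla$ commutes with $Q$. The variance of $F(i+S_1)$ is at least $q_1(0)q_1(1)(\nabla F(i))^2$, that is,
\[
Q(F^2)-(QF)^2\ge C_0^{-2}(\nabla F)^2.
\]
Take $F=Q^{k-j}f$, apply $Q^j$, and sum over $0\le j\le k$. The left side telescopes, and Jensen's inequality applies on the right:
\[
1\ge Q^{k+1}(f^2)-(Q^{k+1}f)^2\ge C_0^{-2}\sum_{j=0}^kQ^j\bigl((\nabla Q^{k-j}f)^2\bigr)\ge C_0^{-2}(k+1)(\nabla Q^kf)^2.
\]
So $Q^kf$ is Lipschitz with constant $C_0/\sqrt{k+1}$. The first bound follows from $Q^{k+n}f(i')=\E\,Q^kf(i'+S_n)$ and $\E|S_n|\le\sqrt n$. For the second, take $f=\1_{\{1,2,\dots\}}$, for which $\nabla Q^kf=q_k$.
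\end{proof}

\end{document}
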